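# The homotopy types of execution spaces of semaphore programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziemiański proved that every finite connected complex is, up to homotopy, a component of the execution space of a semaphore program. His construction uses unbounded capacities, and he asked four questions about bounded capacity. We answer all four by showing that capacity two already realizes every finite complex. We then classify *entire* execution spaces: a nonempty finite complex is one if and only if it is contractible or has a sphere as a homotopy retract. Finally, we show that no fixed number of processes is universal. Every $d$-dimensional complex is realized with $8(d+1)$ processes, while a closed hyperbolic $d$-manifold needs at least $d+1$, whatever the capacities.

## 1. Introduction

A *PV-program* $Q$ [D, Z1] consists of finitely many resources $r$, with capacities $\mu(r)\ge1$, and $n$ processes. Each process is a finite word in the operations $\mathsf Pr$ (acquire $r$) and $\mathsf Vr$ (release $r$). All programs are assumed *valid*: a process releases only what it holds, and holds nothing at the end. A program is *simple* ("elementary valid" in [Z1]) if no process ever holds two copies of one resource.

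Place the operations of each process at increasing points of $(0,1)$. Let $a_{j,r}(x)$ be the number of operations $\mathsf Pr$ of process $j$ at positions $<x$, minus the number of its operations $\mathsf Vr$ at positions $\le x$. The *state space* is
$$\Big\{x\in[0,1]^n:\ \sum_j a_{j,r}(x_j)\le\mu(r)\text{ for all }r\Big\}.$$
The *execution space* $E(Q)$ is the space of paths from $\mathbf 0$ to $\mathbf 1$ in the state space that are *directed*, meaning that all coordinates are nondecreasing. One may also allow several operations at one position. Separating them, releases first, does not change the homotopy type of $E(Q)$ [Z1, §3].

Below, "complex" means a nonempty finite simplicial complex. A space $A$ is a *homotopy retract* of $X$ if there are maps $A\to X\to A$ whose composite is homotopic to the identity.

### Previous results

Ziemiański [Z1, Theorem 5.9] showed that for a complex $X$ with $v$ vertices there is a program with $v$ processes and resources of capacity $v-1$ such that $E(Q)\simeq X\sqcup S^{v-2}$. To my knowledge this is the strongest realization theorem previously known.

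At the other extreme, Raussen [R1, Proposition 5.2] showed that all components are contractible when all capacities are $1$. Goubault and Mimram [GM] relate this case to nonpositive curvature. In capacity $2$, the basic example is $n$ copies of $\mathsf Pr\,\mathsf Vr$. Its execution space is the no-three-equal space, which is aspherical by Khovanov [Kh]. Meshulam and Raussen [MR] computed homology for a special class of programs, and Raussen [R2] obtained connectivity estimates.

Ziemiański calls $X$ a *$PV(k)$-space* if it is homotopy equivalent to a component of the execution space of a program with capacities at most $k$. He asked [Z1, §7]:

1. Is there a $PV(k)$-space that is not a $PV(k-1)$-space?
2. Is every $PV(2)$-space aspherical?
3. Can every $PV(k)$-space be realized using only resources of capacity $k$?
4. Is $S^{k-1}$ a $PV(l)$-space for some $l<k$?

### New results

**Theorem A.** *Let $X$ be a complex of dimension $d$, and let $k\ge2$. There is a simple program $Q$ with $\max(8d+8,\,k+1)$ processes, all of whose resources have capacity exactly $k$, such that a union of components of $E(Q)$ is homotopy equivalent to $X$.*

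So every connected complex is a $PV(2)$-space. The answers to the four questions are: (1) only for $k=2$; (2) no; (3) yes, as a component; (4) yes for all $k\ge3$, with $l=2$.

The next theorem describes the whole execution space, with no components discarded.

**Theorem B.** *A nonempty space $X$ is homotopy equivalent to the execution space of a PV-program if and only if it has the homotopy type of a complex and either is contractible or has a sphere $S^s$, $s\ge0$, as a homotopy retract.*

*In the second case, take $s$ minimal. Then every program with $E(Q)\simeq X$ has a resource of capacity at least $s+1$, and some simple program with $E(Q)\simeq X$ has all capacities at most $s+4$.*

For example, every disconnected complex is an entire execution space with capacities at most $4$, while $\mathbb{RP}^2$ is never an entire execution space.

The last theorem identifies a parameter that does restrict the components. It applies to all finite precubical sets, the complexes underlying higher dimensional automata.

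**Theorem C.** *Let $M$ be a closed orientable hyperbolic manifold of dimension $d\ge2$. If $M$ is a homotopy retract of the space of directed paths between two vertices of a finite precubical set $K$, then $\dim K\ge d+1$. In particular, a program whose execution space has a component homotopy equivalent to $M$ has at least $d+1$ processes.*

*The bound on $\dim K$ is sharp: every $d$-dimensional complex is weakly equivalent to such a path space with $\dim K=d+1$.*

Such manifolds exist in every dimension $d\ge 2$ [B]. Hence the number of processes needed to realize all connected $d$-dimensional complexes as components lies between $d+1$ and $8(d+1)$. This holds both for capacity two and for unrestricted capacities.

## 2. Schedules

We first replace paths by the times at which they pass certain points. This extends the model of [MR, §2].

A *conflict system* has $n$ processes, each with a finite set of *checkpoints* in $\mathbb R$, and finitely many *conflicts*. A conflict is a family $(I_j)_{j\in J}$, where $J$ is a nonempty set of processes and $I_j=[a,b]$ for checkpoints $a\le b$ of process $j$. Its *arity* is $|J|$.

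A *schedule* assigns real times $t_j(c)$ to the checkpoints, strictly increasing along each process, so that every conflict satisfies
$$\bigcap_{j\in J}t_j(I_j)=\varnothing,\qquad\text{where }t_j([a,b]):=[t_j(a),t_j(b)].$$
The schedules form an open semialgebraic subset $\Sigma$ of a Euclidean space. We often specify a conflict by listing its time intervals.

**Lemma 1.**

(a) *For every conflict system with arities at least $2$, there is a simple program $Q$ on the same processes with $E(Q)\simeq\Sigma$. It has one resource for each conflict, of capacity one less than the arity.*

(b) *For every program $Q$ with capacities at most $k$, there is a conflict system with arities at most $k+1$ and $\Sigma\simeq E(Q)$.*

*Proof.* Only the order of checkpoints and of times matters, so take both in $(0,1)$. Let $F$ be the union, over all conflicts, of the closed boxes $\{x:x_j\in I_j\text{ for }j\in J\}$. Let $P$ be the space of directed paths from $\mathbf0$ to $\mathbf1$ avoiding $F$. For $\alpha\in P$, let $\delta(\alpha)>0$ be the sup-distance from its image to $F$. Choose $\varepsilon>0$ so that on each axis the checkpoints and the points $0,1$ are more than $3\varepsilon$ apart. Put $P_\varepsilon=\{\delta\ge\varepsilon\}$ and $\eta(\alpha)=\min(\varepsilon,\delta(\alpha))$. We claim that
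$$P_\varepsilon\simeq P\simeq\Sigma.$$

For $0<\eta,\eta'\le\varepsilon$, let $\varphi_{\eta,\eta'}$ be the coordinatewise piecewise linear homeomorphism of the cube that fixes $0,1$ and sends $c\pm\eta$ to $c\pm\eta'$ for each checkpoint $c$. It maps the open $\eta$-neighbourhood of $F$ onto the open $\eta'$-neighbourhood. Composing $\alpha$ with $\varphi_{\eta(\alpha),\eta'}$, as $\eta'$ moves linearly from $\eta(\alpha)$ to $\varepsilon$, is a deformation retraction of $P$ onto $P_\varepsilon$.

Let $P^<\subset P$ consist of the paths with strictly increasing coordinates, and let $\Delta$ be the diagonal path. The homotopy $(1-\lambda)\alpha+\lambda\Delta$, for $0\le\lambda\le\eta(\alpha)/2$, stays in $P$, preserves $P^<$ and ends in $P^<$. So $P\simeq P^<$.

A strictly increasing path $\alpha$ avoids $F$ exactly when the times $\alpha_j^{-1}(c)$ form a schedule. The resulting map $P^<\to\Sigma$ has a section given by linear interpolation. The straight-line homotopy from a path to its interpolation does not change these times. This proves the claim.

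For (a), let each $j\in J$ acquire the resource of the conflict at $\min I_j-\varepsilon$ and release it at $\max I_j+\varepsilon$. The execution space is $P_\varepsilon$. Finally, separate operations that share a position.

For (b), the forbidden region is the union of the sets
$$\{x:\ a_{j,r}(x_j)\ge\nu_j\text{ whenever }\nu_j>0\},$$
over all $r$ and all nonnegative integers $\nu_j$ with sum $\mu(r)+1$. For $\nu\ge1$, the set $\{a_{j,r}\ge\nu\}$ is a finite union of open intervals. So the forbidden region is a finite union of open boxes, each constraining at most $k+1$ coordinates. Shrink each constraining interval by a small $\varepsilon$ at both ends and take its closure. This gives a conflict system with $P_\varepsilon=E(Q)$. ∎

The next lemma lets processes store real numbers, read at one instant $o$.

**Lemma 2.** *Give each of $N$ processes a nonempty set of checkpoints. Let $\Omega\subset\mathbb R^N$ be defined by conditions on the signs of the numbers $y_j-c$, where $c$ is a checkpoint of $j$. Let $T$ be the space of pairs $(o,t)$, with $o\in\mathbb R$ and each $t_j$ strictly increasing, that satisfy the same conditions on the signs of $o-t_j(c)$. Then $T\simeq\Omega$.*

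*Proof.* Extend $t_j$ to a homeomorphism of $\mathbb R$, linear between checkpoints and of slope $1$ outside them. Put $y_j=t_j^{-1}(o)$. Then $y_j-c$ and $o-t_j(c)$ have the same sign. This defines a map $T\to\Omega$, with section $o=0$, $t_j(c)=c-y_j$. The straight-line homotopy to the section preserves all signs. ∎

**Lemma 3.** *If $W\subset\mathbb R^a\times\mathbb R^b$ is open and all nonempty fibres of its projection to $\mathbb R^a$ are contractible, then the projection is a homotopy equivalence onto its image.*

*Proof.* Since $W$ is open, the projection is a Serre microfibration. A microfibration with contractible fibres is a Serre fibration [W, Lemma 2.2], and hence a weak equivalence. Open subsets of Euclidean spaces have CW type. ∎

## 3. Capacity two is universal

A *literal* is an inequality $x_i>c$ or $x_i<c$ with $c\in\mathbb Z$. A *clause* is a finite disjunction of literals. A *clausal set* is a subset of $\mathbb R^m$ defined by finitely many clauses. By distributivity, finite unions and intersections of clausal sets are clausal.

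**Lemma 4.** *Every $d$-dimensional complex is homotopy equivalent to a clausal subset of $\mathbb R^{2d+2}$.*

*Proof.* Let $L$ be the barycentric subdivision. Its vertices have colours $\chi(v)\in\{0,\dots,d\}$, distinct on each simplex. Choose disjoint nonempty open intervals $I_v$ with integer endpoints. For a simplex $\sigma$ put
$$B_\sigma=\{(u,h)\in\mathbb R^{d+1}\times\mathbb R^{d+1}:\ u_{\chi(v)}\in I_v\text{ for }v\in\sigma,\ \ h_i<0\text{ for }i\notin\chi(\sigma)\}.$$
Let $\Omega$ be the set of points of $\bigcup_\sigma B_\sigma$ at which some $h_i$ is positive. It is clausal, and it is covered by the open sets
$$\Omega_v=\Omega\cap\{h_{\chi(v)}>0,\ u_{\chi(v)}\in I_v\}.$$

If $\Omega_v$ meets $B_\sigma$, then $v\in\sigma$. So $\bigcap_{v\in\tau}\Omega_v$ is empty unless $\tau$ is a simplex. If $\tau$ is a simplex, lower each $h_i$ with $i\notin\chi(\tau)$ to $\min(h_i,-1)$. This deformation retracts the intersection onto the nonempty convex set
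$$\{u_{\chi(v)}\in I_v\text{ and }h_{\chi(v)}>0\text{ for }v\in\tau,\ \ h_i\le-1\text{ for }i\notin\chi(\tau)\}.$$
The nerve theorem [H, Corollary 4G.3] gives $\Omega\simeq L$. ∎

Theorem A follows from Lemma 4 and the next proposition.

**Proposition 5.** *Let $\Omega\subset\mathbb R^m$ be a nonempty clausal set, with $m\ge1$, and let $k\ge2$. There is a simple program with $\max(4m,k+1)$ processes and all capacities equal to $k$, such that a union of components of its execution space is homotopy equivalent to $\Omega$.*

A clause may involve many variables, whereas a conflict of capacity two involves only three processes. We will test each clause with a ring of processes. Each member of the ring waits either for its neighbour or for one literal to become true. The ring deadlocks exactly when the clause fails, and otherwise its schedules form a contractible space.

*Proof.* Let the clauses be numbered $1,\dots,K$, with $K\ge1$, and let their constants lie in $[-N,N]$.

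**Step 1: monotone clauses.** Introduce variables $\ell_i,u_i$. In each clause, replace $x_i>c$ by $\ell_i>c$, and $x_i<c$ by $u_i<c$. Add the conditions
$$\ell_i<c\ \text{ or }\ u_i>c\qquad(1\le i\le m,\ c\in\mathbb Z,\ |c|\le N).\tag{1}$$
Call the resulting open set $\Omega'\subset\mathbb R^{2m}$.

Use coordinates $(x,\rho)$ with $\ell=x-\rho$ and $u=x+\rho$. Then (1) says $\rho_i>-|x_i-c|$. Under this condition, $\ell_i>c$ implies $x_i>c$, and $u_i<c$ implies $x_i<c$. So $\Omega'$ projects into $\Omega$.

The fibre over $x\in\Omega$ contains all small positive $\rho$. It is a downward closed subset of the open orthant defined by (1). Fix $\rho^0$ in the fibre. The straight-line homotopies from $\rho$ to the coordinatewise minimum $\min(\rho,\rho^0)$, and from there to $\rho^0$, contract the fibre. By Lemma 3, $\Omega'\simeq\Omega$.

Put $p=2m$, $y_i=\ell_i$ and $y_{m+i}=-u_i$. Every literal in the $K$ clauses now has the form $y_i>c$. We may assume that each variable occurs at most once in each clause, by keeping its weakest literal.

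**Step 2: registers.** Take processes $R_1,\dots,R_p$ with checkpoints $-N,\dots,N$ and times $t_i(c)$. Put $\tau_{q,i}=t_i(c)$ if clause $q$ contains $y_i>c$, and $\tau_{q,i}=+\infty$ if it does not involve $y_i$. By Lemma 2, $\Omega'$ is homotopy equivalent to the space $T$ of pairs $(o,t)$ satisfying
$$o<\max\big(t_i(c),\,t_{m+i}(-c)\big)\qquad(1\le i\le m,\ |c|\le N),\tag{2}$$
$$\min_i\tau_{q,i}<o\qquad(1\le q\le K).\tag{3}$$

**Step 3: the ring.** Take further processes $W_1,\dots,W_p$, indexed modulo $p$. Give $W_i$ checkpoints with times
$$z_{1,i}<\dots<z_{K,i}.\tag{4}$$
Give $W_1$ one more checkpoint, whose time is $o>z_{K,1}$. Impose
$$z_{q,i}>\min(z_{q,i-1},\,\tau_{q,i})\qquad\text{for all }q,i.\tag{5}$$
Let $T'$ be the space of triples $(o,t,z)$, increasing along every process, that satisfy (2) and (5). We claim that forgetting $z$ is a homotopy equivalence $T'\to T$.

*The image lies in $T$.* Given $q$, choose $i$ minimizing $z_{q,i}$. Then (5) forces $\tau_{q,i}<z_{q,i}\le z_{q,1}<o$, which gives (3).

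*The fibres are nonempty.* Given $(o,t)\in T$, choose $i_q$ with $\tau_{q,i_q}<o$ for each $q$. Place all the $z_{q,i}$ in the interval $(\max_q\tau_{q,i_q},\,o)$. Order them first by $q$, and for fixed $q$ cyclically in $i$, starting at $i_q$. Then (4) and (5) hold.

*The fibres are contractible.* For fixed $t$, the solutions of (4) and (5) are closed under coordinatewise minimum. They are also closed under adding one nonnegative constant to all coordinates. So if $z,z'$ lie in a fibre and $\lambda\ge0$, then $\min(z,z'+\lambda)$ lies in that fibre; the bound $z_{K,1}<o$ is inherited from $z$. Fix $z^0$ in the fibre and put $\lambda(z)=\|z-z^0\|_\infty$. For $0\le\theta\le1$, the homotopies
$$\min\big(z,\ z^0+(1-\theta)\lambda(z)\big)\qquad\text{and}\qquad\min\big(z+\theta\lambda(z),\ z^0\big)$$
lead from $z$ to $\min(z,z^0)$ and then to $z^0$. (This is the usual contraction of a tropically convex set [DS].)

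Lemma 3 now gives $T'\simeq T\simeq\Omega$.

**Step 4: conflicts.** Add processes without checkpoints until there are at least $k+1$ processes. Give every process $j$ four new checkpoints, with times
$$b_j<b'_j<(\text{its old times})<e'_j<e_j.$$
For every set $J$ of $k+1$ processes and all distinct $i,j\in J$, introduce the two conflicts
$$\{b_i\},\ \{b'_j\},\ \big([b_l,b'_l]\big)_{l\in J\setminus\{i,j\}}\qquad\text{and}\qquad\{e'_i\},\ \{e_j\},\ \big([e'_l,e_l]\big)_{l\in J\setminus\{i,j\}}.\tag{6}$$
For each instance of (5) and of (2), respectively, introduce the conflict
$$\{z_{q,i}\},\quad[b_{W_{i-1}},\,z_{q,i-1}],\quad[b_{R_i},\,\tau_{q,i}],\tag{7}$$
$$\{o\},\quad[t_i(c),\,e_{R_i}],\quad[t_{m+i}(-c),\,e_{R_{m+i}}].\tag{8}$$
Omit the third interval of (7) when $\tau_{q,i}=+\infty$. Pad (7) and (8) to arity $k+1$ with intervals $[b_l,e_l]$ of other processes.

Let $\Sigma$ be the schedule space, and let $\Sigma_0\subset\Sigma$ be the open subset on which
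$$\max_j b_j<\min_j b'_j\qquad\text{and}\qquad\max_j e'_j<\min_j e_j.\tag{9}$$
This subset is also closed. Indeed, if $\max_j b_j=\min_j b'_j$, then $b_i=b'_j$ for some $i\ne j$, and this time belongs to every $[b_l,b'_l]$, contrary to (6). The same argument applies to the second inequality. So $\Sigma_0$ is a union of components.

Under (9), the conflicts (6) are automatically avoided, and every old time of every process lies in every $(b_l,e_l)$. Therefore avoiding (7) and (8) is equivalent to (5) and (2). Forgetting the new times maps $\Sigma_0$ onto $T'$ with nonempty convex fibres. Thus $\Sigma_0\simeq\Omega$, and Lemma 1(a) supplies the program. ∎

The construction is efficient, which gives a consequence for verification.

**Corollary 6.** *For simple programs with all capacities $2$, it is PSPACE-hard to decide whether two given rational piecewise linear executions lie in the same component of the execution space.*

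*Proof.* It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected through satisfying assignments by single-variable changes [GKMP]. Delete tautological clauses and read the literals as $x_i>0$ and $x_i<0$. The resulting open set $\Omega$ contains an open orthant exactly when the corresponding assignment is satisfying. It contains the wall between two adjacent orthants exactly when both assignments are satisfying. Faces of higher codimension do not affect its components.

Apply Proposition 5. The program has polynomial size. The explicit formulas in Steps 1–4 and Lemmas 1 and 2 turn a satisfying assignment into an execution in the corresponding component in polynomial time. ∎

## 4. Entire execution spaces: proof of Theorem B

### 4.1 Necessity

Let $Q$ have capacities at most $k$ and nonempty execution space. By Lemma 1(b), $E(Q)\simeq\Sigma$ for a conflict system with arities at most $k+1$. Being semialgebraic, $\Sigma$ has the homotopy type of a complex. If there are no conflicts, then $\Sigma$ is convex.

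Otherwise choose a conflict $(I_j)_{j\in J}$ of least arity. This arity is at least $2$ because $\Sigma\neq\varnothing$. Write it as $s+2$, so that $0\le s\le k-1$. Put $c_j=\min I_j$, and let $S\cong S^s$ be the unit sphere of $\{u\in\mathbb R^J:\sum u_j=0\}$. In any schedule the times $t_j(c_j)$, $j\in J$, are not all equal. Subtracting their mean and normalizing gives a map $\Sigma\to S$.

This map has a section. For $u\in S$, put
$$t_j(c)=u_j+\lambda(c-c_j)\qquad(j\in J),$$
where $\lambda>0$ is small and fixed. Run the remaining processes afterwards, one at a time, at fixed times.

Every conflict involving a process outside $J$ is avoided. By minimality, every other conflict involves all of $J$. Since $\max_j u_j-\min_j u_j$ is bounded away from zero on $S$, these conflicts are also avoided when $\lambda$ is small.

Thus $S^s$ is a homotopy retract of $E(Q)$, with $s+1\le k$. This proves necessity and the lower bound on capacity.

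### 4.2 Encoding the retraction

Now let $S^s$ be a homotopy retract of a complex $X$.

**Lemma 7.** *There is a clausal set $H\subset(\mathbb R^{s+1}\setminus0)\times\mathbb R^N$, with coordinates $(x,y)$, such that:*

1. *each clause has at most three literals, and all literals in $x$ have constant $0$;*
2. *$H\simeq X$;*
3. *on $H^{\mathrm{out}}=\{(x,y)\in H:y\notin[-1,1]^N\}$, the coordinate $x$ is a homotopy equivalence to $\mathbb R^{s+1}\setminus0$.*

*Proof.* Use a mapping cylinder and simplicial approximation to obtain a complex $L\simeq X$, a subcomplex $S$, and a simplicial map $r$ from $L$ to the boundary of the cross-polytope in $\mathbb R^{s+1}$, such that $r|_S$ is a homotopy equivalence. Let $V$ be the vertex set of $L$. Each $r(v)$ is a signed standard basis vector.

For $h\in(-1,1)^V$ put $\sigma(h)=\{v:h_v\ge0\}$. For $A=L$ or $A=S$, define
$$\Omega_A=\{h\in(-1,1)^V:\ \text{some }h_v>0,\text{ and }\sigma(h)\text{ is a simplex of }A\}.$$
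Normalizing the positive part of $h$ gives a map $\gamma:\Omega_A\to A$, in barycentric coordinates. It has homotopy inverse $\beta\mapsto(\beta_v-\frac1{2|V|})_v$. Both composites are homotopic to the identity along straight lines.

Let $H$ consist of the triples $(x,h,w)\in\mathbb R^{s+1}\times\Omega_L\times(-1,\infty)$ such that
$$\langle x,r(v)\rangle>0\ \text{ for all }v\in\sigma(h),\qquad\text{and}\qquad w<0\ \text{ or }\ h\in\Omega_S.$$
This set is clausal. For example, $\sigma(h)\in A$ says that each nonface of $A$ contains a vertex with $h_v<0$. The condition on $x$ consists of the clauses "$h_v<0$ or $\langle x,r(v)\rangle>0$".

Put $y=(h,w)$, so that $H^{\mathrm{out}}=H\cap\{w>1\}$. The projections $H\to\Omega_L$ and $H^{\mathrm{out}}\to\Omega_S$ have convex fibres. These are nonempty because the image of a simplex under $r$ contains no antipodal pair. So both projections are homotopy equivalences, and property 2 follows.

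On $H^{\mathrm{out}}$ we have $\langle x,r(\gamma(h))\rangle>0$. Hence $x$ is homotopic in $\mathbb R^{s+1}\setminus0$ to the homotopy equivalence $r(\gamma(h))$. This gives property 3.

For property 1, use the standard reduction to 3-SAT. Replace a long clause $A\vee B$, where $A$ has two literals, by
$$A\vee(u>0),\qquad B\vee(u<0),\qquad u>-1,\qquad u<1,$$
with $u$ a new coordinate of $y$. Forgetting $u$ maps the new set onto the old one, with intervals as fibres. The new $H^{\mathrm{out}}$ is the preimage of the old one. By Lemma 3, properties 2 and 3 persist. Repeat until every clause has at most three literals. ∎

### 4.3 Sufficiency

It suffices to find a set $G\simeq X$ whose complement in a Euclidean space is a finite union of closed boxes, each bounded in between $1$ and $s+4$ coordinates and unconstrained in the others. Indeed, take one process for each coordinate, and a further process with a single checkpoint at time $o$. Each box, together with that checkpoint, defines a conflict. Lemma 2 gives $\Sigma\simeq G$, and Lemma 1(a) gives a simple program with capacities at most $s+4$.

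Such boxes cannot constrain a variable once it is large. We therefore add a chain of control variables, which ensures that the part of $G$ outside a fixed box has the homotopy type of $S^s$.

Use coordinates $(x,y,c_1,\dots,c_N)$. Write $c_0=x$ and $C=[-1,1]^{s+1}$. For $0\le j\le N$ put
$$g_j=\operatorname{dist}(y_j,[-1,1])+\operatorname{dist}(c_{j+1},[0,1]),$$
omitting the terms with the nonexistent variables $y_0$ and $c_{N+1}$. Let $G$ be the complement of the following sets:

- $(\mathrm F1_j)$, for $0\le j\le N$: $x\in C$ and $c_j=0$.
- $(\mathrm F2_j)$, for $0\le j\le N$: $x\in C$, $g_j=0$ and $c_j=1$. For $j=0$, read "$c_0=1$" as $x\in\partial C$.
- $(\mathrm F3)$, for each clause of $H$: $x\in C$, the clause fails, and the $y$-variables occurring in it lie in $[-1,1]$.

Each of these is a finite union of closed boxes, bounded in the $s+1$ coordinates of $x$ and at most three others. It remains to prove that $G\simeq X$.

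For $0\le j\le N+1$ put
$$Z_j=\{x\in C,\ g_0=\dots=g_{j-1}=0\}.$$
Thus $Z_0=\{x\in C\}$, and $Z:=Z_{N+1}=C\times[-1,1]^N\times[0,1]^N$.

**Claim.** *Each inclusion $G\setminus Z_j\subset G\setminus Z_{j+1}$ is a homotopy equivalence.*

For $\lambda\ge0$, let $\psi_\lambda$ multiply $c_j$ by $e^{\lambda g_j}$ and fix the other coordinates. It preserves $g_j$ and fixes the points where $g_j=0$, so it moves no point into $(\mathrm F2_j)$. Every other forbidden set, and every $Z_i$, is stable under multiplying $c_j$ by a factor in $(0,1]$. So $\psi_\lambda$ moves no point into these sets either. It therefore preserves both $G\setminus Z_j$ and $G\setminus Z_{j+1}$.

Let $D\subset G\setminus Z_{j+1}$ be compact. On $D\cap Z_j$, both $g_j$ and $\|c_j\|_\infty$ are positive, the latter by $(\mathrm F1_j)$. Hence both are bounded away from zero there. Since $\|c_j\|_\infty\le1$ on $Z_j$, we have $\psi_\lambda(D)\subset G\setminus Z_j$ for large $\lambda$. The inclusion is therefore a weak equivalence of open sets, which proves the claim.

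Now $G\setminus Z_0$ is the whole region $\{x\notin C\}$. By the claim,
$$x:G\setminus Z\longrightarrow\mathbb R^{s+1}\setminus0\quad\text{is a homotopy equivalence.}\tag{10}$$

Consider the open set
$$O=\{(x,y)\in H,\ x\in\operatorname{int}C,\ (c_1,\dots,c_N)\in(0,1)^N\}.$$
It avoids all the forbidden sets, so $O\subset G$. Conversely, consider a point of $G\cap Z$. By (F1) and (F2), it has $x\in\operatorname{int}C$ and $0<c_j<1$ for $j\ge1$. By (F3), it satisfies all clauses of $H$. Thus $G\cap Z\subset O$, and
$$G=O\cup(G\setminus Z).$$

The set $H$ is invariant under positive scaling of $x$. Radial rescaling therefore gives $O\simeq H\simeq X$ and $O\setminus Z\simeq H^{\mathrm{out}}$, preserving the direction of $x$. By (10) and property 3 of Lemma 7, the inclusion $O\setminus Z\to G\setminus Z$ is a homotopy equivalence. Since $G$ is the homotopy pushout of $O\leftarrow O\setminus Z\to G\setminus Z$, we obtain $G\simeq O\simeq X$.

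Finally, a contractible $X$ is realized by the single process $\mathsf Pr\,\mathsf Vr$. This proves Theorem B. ∎

## 5. The number of processes: proof of Theorem C

Let $K$ be a finite precubical set with vertices $a,b$. A *cube chain* from $a$ to $b$ is a sequence $c=(e_1,\dots,e_l)$ of cubes of positive dimension. It starts at $a$, ends at $b$, and the final vertex of each cube is the initial vertex of the next.

An ordered partition of the directions of a cube determines a chain of its faces, from its initial vertex to its final vertex. A morphism $c'\to c$ is a choice of such a partition for each $e_i$ whose resulting chain is $c'$. This defines a category $\mathrm{Ch}_a^b$. We use Ziemiański's theorem [Z2] that its classifying space $|\mathrm{Ch}_a^b|$ is weakly equivalent to the space of directed paths from $a$ to $b$.

Concatenation gives functors $\mathrm{Ch}_a^v\times\mathrm{Ch}_v^b\to\mathrm{Ch}_a^b$. Hence loops that vary a chain before a vertex commute with loops that vary it afterwards. This commutation is familiar from diagram groups, which arise from directed 2-complexes [GS]. There, Genevois [Ge] proved that hyperbolic diagram groups are free. The following proposition uses the commutation in every dimension.

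**Proposition 8.** *Suppose $\dim K\le n$. Let $Y$ be a component of $|\mathrm{Ch}_a^b|$, and let $f:Y\to M$ be a map to any space that is nontrivial on $\pi_1$. Then $Y$ has an open cover $U_1,\dots,U_n$ such that, for each component $V$ of each $U_j$, the group $f_*\pi_1(V)$ centralizes a nontrivial element of $\pi_1(M)$.*

*Proof.* Let $c=(e_1,\dots,e_l)$ be a chain in $Y$, with successive vertices $v_0,\dots,v_l$. Let $P_i(c)$ be the component of $(e_1,\dots,e_i)$ in $|\mathrm{Ch}_a^{v_i}|$. Let $F_i(c)$ be the component of $(e_{i+1},\dots,e_l)$ in $|\mathrm{Ch}_{v_i}^b|$. Concatenation followed by $f$ gives a map
$$P_i(c)\times F_i(c)\to M.$$
Let $A_i(c)$ and $B_i(c)$ be the images in $\pi_1(M,f(c))$ of the fundamental groups of the two factors. These subgroups commute, and
$$1=A_0(c)\subset A_1(c)\subset\dots\subset A_l(c)=f_*\pi_1(Y,c)\ne1.$$
Let $i(c)$ be the least $i$ with $A_i(c)\ne1$. Call $e_{i(c)}$ the *critical cube* of $c$, and let $\delta(c)\in\{1,\dots,n\}$ be its dimension.

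Consider a morphism $c'\to c$. The cut after the $i$th cube of $c$ corresponds to a cut after some $i'$th cube of $c'$, and
$$P_{i'}(c')=P_i(c),\qquad F_{i'}(c')=F_i(c).$$
So $A_{i'}(c')$ and $A_i(c)$ differ only by a change of basepoint, and one is trivial exactly when the other is. Apply this to the cuts $i(c)-1$ and $i(c)$. It shows that the critical cube of $c'$ is one of the faces into which the critical cube of $c$ is divided. Hence $\delta(c')\le\delta(c)$. If equality holds, the morphism leaves the critical cube undivided, and that cube is also critical in $c'$.

Thus $\delta$ is a functor to the ordered set $\{1<\dots<n\}$, and it induces a simplicial map $Y\to\Delta^{n-1}$. Let $U_j$ be the preimage of the open star of the vertex $j$. These sets cover $Y$. Linearly in each simplex, $U_j$ deformation retracts onto the classifying space $Y_j$ of the full subcategory $\{\delta=j\}$.

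A loop in $Y_j$ based at $c$ is represented by a closed zigzag of morphisms. Each of them is the concatenation of a morphism before the critical cube, the identity of that cube, and a morphism after it. With $i=i(c)$, the loop therefore comes from a loop in
$$P_{i-1}(c)\times\{e_i\}\times F_i(c).$$
Its image under $f_*$ lies in $A_{i-1}(c)B_i(c)=B_i(c)$. This group centralizes the nontrivial group $A_i(c)$. ∎

**The lower bound.** We use two results on simplicial volume from [Gr]:

- A closed orientable hyperbolic manifold of dimension at least $2$ has positive simplicial volume (Gromov and Thurston).
- A closed orientable $d$-manifold has zero simplicial volume if it has a cover of multiplicity at most $d$ by connected open sets whose fundamental groups have amenable image (Gromov's vanishing theorem).

Let $M$ be as in Theorem C, and put $n=\dim K$. Since $M$ has CW type, the weak equivalence of [Z2] gives a component $Y$ of $|\mathrm{Ch}_a^b|$ and maps $g:M\to Y$ and $f:Y\to M$ with $fg\simeq\mathrm{id}$.

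Take the cover of Proposition 8. The components of the sets $g^{-1}(U_j)$ cover $M$ with multiplicity at most $n$. The image in $\pi_1(M)$ of the fundamental group of each component centralizes a nontrivial element. Such centralizers are cyclic, because $M$ is closed and hyperbolic. If $n\le d$, the two results above contradict each other. Hence $n\ge d+1$.

After rescaling, the state space of a program with $n$ processes is a finite cubical subcomplex of $\mathbb R^n$ [Z1, §4]. The statement about programs follows.

**Sharpness.** Let $L$ be the barycentric subdivision of a $d$-dimensional complex, with its colouring $\chi$ by $D=\{0,\dots,d\}$. Define $K$ to have the following cubes:

- all faces of $[0,1]^D$ that do not contain the origin;
- a vertex $a=e_\varnothing$;
- for each nonempty simplex $\sigma$ of $L$, a cube $e_\sigma$ with directions $\chi(\sigma)$.

The lower face of $e_\sigma$ in direction $\chi(v)$ is $e_{\sigma\setminus v}$. Its upper face in that direction is the corresponding upper face of $[0,1]^{\chi(\sigma)}\times\{0\}^{D\setminus\chi(\sigma)}$. This defines a precubical set of dimension $d+1$. Put $b=\mathbf1$.

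A cube chain from $a$ to $b$ is a pair $(\sigma;\pi)$, where $\sigma$ is a nonempty simplex and $\pi$ is an ordered partition of $D\setminus\chi(\sigma)$. The chain category is a poset, in which $(\sigma';\pi')\le(\sigma;\pi)$ exactly when $\sigma'\subset\sigma$ and $(\chi(\sigma'),\pi')$ refines $(\chi(\sigma),\pi)$.

Map this poset to the face poset of $L$ by $(\sigma;\pi)\mapsto\sigma$. On the preimage of $\{\tau:\tau\supset\sigma\}$, consider the map
$$(\tau;\pi)\longmapsto(\sigma;\ \chi(\tau\setminus\sigma),\ \pi),$$
with empty blocks omitted. It preserves order. It lies below both the identity and the constant map with value $(\sigma;D\setminus\chi(\sigma))$. So this preimage is contractible. Quillen's Theorem A [Q] gives $|\mathrm{Ch}_a^b|\simeq L$, which completes the proof of Theorem C. ∎

## 6. What remains open

Two numerical gaps remain. The least capacity realizing a given noncontractible entire execution space is determined only up to the range from $s+1$ to $s+4$. The number of processes needed in dimension $d$ is determined only up to a factor of $8$.
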